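\documentclass[abstracton,paper=a4,fontsize=11pt,DIV=14]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\title{A short proof that a strained sphere rotates\\ in a non-cubic torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a force- and torque-free sphere with prescribed strain in a periodic
Stokes flow. H\"ofer, Mecherbet and Schubert showed that a small sphere rotates
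if the sides of the period cell have ratio $2:1:1$, but not if the cell is a cube.
This rules out mean-field models for particle orientations at first order in the
volume fraction. Their proof uses renormalized lattice sums and a computer
calculation. We prove the theorem by inserting two test functions into the weak
formulation. The sense of rotation follows from the fact that the heat kernel of
a circle is largest at the origin.
\end{abstract}

\section{Introduction}

Rigid particles in a viscous fluid disturb the flow, and the gradient of this
disturbance turns the other particles. Kinetic descriptions of suspensions, such
as the Doi model \cite{DE}, express the effect through the one-particle density.
However, the interaction kernel is homogeneous of degree $-3$, so the microscopic
arrangement of the particles may remain visible in the limit.

H\"ofer, Mecherbet and Schubert \cite{HMS} proved that it does. They compared two
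lattices of spheres which have the same limiting density but different angular
velocities. Subsequently, Duerinckx \cite{Due} derived Doi-type models up to an
error compatible with this obstruction, and G\'erard-Varet and H\"ofer \cite{GVH}
identified a correction to these models for random configurations.

The core of \cite{HMS} is a theorem about one sphere in a torus. In its proof,
whole-space solutions are summed over the period lattice, with iterated cell
averages subtracted to obtain convergence. The result is compared both with the
true solution and with a second renormalized series. Finally, the sign of the
leading coefficient is determined by tail estimates and the numerical evaluation
of a sum of about $1.4$ million terms.

The aim of this note is a short proof of that theorem which can be checked by
hand. We do not approximate the velocity field. One test function shows that the
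angular velocity is, to leading order, a constant times the Dirichlet energy.
A second one evaluates the energy. The constant involves only the Green function
of the scalar Laplacian, and we obtain its sign by viewing the non-cubic torus as
a double cover of the cubic one.

\subsection{Statement of the main results}

As in \cite{HMS}, we write $B_R=B_R(0)$, $Du=\frac12(\nabla u+(\nabla u)^T)$,
$\sigma[u]=2Du-p\Id$ and
\[
 \T_1=(\R/2\Z)^3,\qquad \bar\T_1=(\R/4\Z)\times(\R/2\Z)^2,\qquad
 A=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}.
\]
For $\Omega\in\{\T_1,\bar\T_1\}$ and $0<R<1/2$, the problem is
\begin{equation}\label{eq:stokes}
\left\{
\begin{aligned}
 -\Delta u+\nabla p=0,\quad \dv u&=0 &&\text{in }\Omega\setminus B_R,\\
 Du&=A &&\text{in }B_R,\\
 \int_\Omega u\dd x=\int_{\partial B_R}\sigma[u]n\dd S
 =\int_{\partial B_R}x\wedge\sigma[u]n\dd S&=0.
\end{aligned}
\right.
\end{equation}
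As usual, a weak solution is a divergence-free $u\in H^1(\Omega)$ of mean zero
such that $Du=A$ in $B_R$ and
\begin{equation}\label{eq:weak}
 \int_\Omega\nabla u:\nabla\varphi\dd x=0
 \quad\text{for all divergence-free $\varphi\in H^1(\Omega)$ with $D\varphi=0$ in $B_R$.}
\end{equation}
The integral equals $2\int_{\Omega\setminus B_R}Du:D\varphi\dd x$, so
\eqref{eq:weak} encodes the momentum equation together with the force and torque
conditions. The Lax--Milgram theorem gives existence and uniqueness.

\begin{thm}\label{th:main}
Let $0<R<1/2$ and let $u$ be the weak solution of \eqref{eq:stokes}.
\begin{enumerate}[(i)]
\item For $\Omega=\T_1$, we have $\curl u(0)=0$.
\item For $\Omega=\bar\T_1$, there are constants $\bar c\geq 20\pi/3$ and $C$,
both independent of $R$, such that
\[
 \Bigl|\curl u(0)-\frac{R^3}{16}\,\bar c\,e_3\Bigr|\leq CR^{9/2}.
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{HMS}, which asserts $\bar c>0$ and an error $CR^4$.

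Let us recall the application made in \cite{HMS}. Place $N$ disjoint balls
$B_r(X_i)$ in $\T=(\R/\Z)^3$ and set $\phi=Nr^3$. Let $U$ solve the analogue of
\eqref{eq:stokes} on $\T$ in which every ball is force- and torque-free and
$DU=\phi^{-1}A$ in every ball. The orientations $\xi_i\in\mathbb S^2$ evolve by
$\dot\xi_i=\omega_i\wedge\xi_i$, where $\omega_i=\frac12\curl U(X_i)$.

\begin{cor}\label{cor:main}
Let $k\geq1$ be an integer and $\phi<1/128$. If the centers form the lattice
$(\Z/k)^3$, then $\omega_i=0$ for all $i$. If they form the lattice
$(\Z/k)\times(\Z/2k)^2$, then $|\omega_i-\frac{\bar c}{2}e_3|\leq C\phi^{1/2}$ for
all $i$, with $C$ independent of $k$ and $\phi$.
\end{cor}

We comment on the meaning of the result and on the origin of the tools.
\begin{itemize}
\item Let all orientations start at $e_1$, and let $k\to\infty$ and $\phi\to0$.
For the first lattice, the empirical measures
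$\frac1N\sum_i\delta_{X_i}\otimes\delta_{\xi_i(t)}$ tend to
$\mathrm dx\otimes\delta_{e_1}$. For the second, $e_1$ is replaced by
$(\cos\frac{\bar ct}{2},\sin\frac{\bar ct}{2},0)$. Hence the limit at time zero
does not determine the limit at later times. A version with smooth densities is
deduced from the theorem in \cite[Corollary 1.2]{HMS}.
\item The scaling argument for the corollary and the use of symmetries for
item (i) are taken from \cite{HMS}. Our contribution is the proof of item (ii).
\item Computing a particle velocity by testing with an auxiliary flow is the
classical method of the Lorentz reciprocal theorem, see \cite{KK}. A rotating flow
in a ball is used in this way in \cite[Lemma 4.1]{HMS}, to control an error term.
Periodic fundamental solutions in Stokes flow go back to Hasimoto \cite{Has}. Our
second test function is a truncation of Eshelby's field for a spherical
inclusion \cite{Esh}. Superposing sublattices is a familiar device for dipolar
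sums, see \cite{LT}. No result from these works is needed below.
\end{itemize}

\section{Proof of Corollary \ref{cor:main}}

By uniqueness, $U$ is periodic with respect to the lattice of centers. Set
$s=1/(2k)$ for the first lattice and $s=1/(4k)$ for the second. Then
$u(x)=\phi s^{-1}U(sx)$ solves \eqref{eq:stokes} with $R=r/s$, and
$\omega_i=(2\phi)^{-1}\curl u(0)$. In the first case $\Omega=\T_1$ and $R^3=8\phi$.
In the second case $\Omega=\bar\T_1$ and $R^3=16\phi$. In both cases $R<1/2$, and
Theorem \ref{th:main} gives the claim. \qed

\section{Proof of Theorem \ref{th:main}}

\subsection{Proof of the first item}

Since $u-Ax$ is a rigid motion in $B_R$, we have $\nabla u=A+W$ there, with a
constant skew-symmetric matrix $W$. If a reflection $S$ preserves $\Omega$ and
commutes with $A$, then $Su(Sx)=u(x)$ by uniqueness, and so $SWS=W$. On either
torus, the reflection $x_3\mapsto-x_3$ gives $W_{13}=W_{23}=0$. On $\T_1$, the
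reflection exchanging $x_1$ and $x_2$ also gives $W_{12}=W_{21}$, whence $W=0$. \qed

\subsection{Proof of the second item}\label{sec:second}

From now on $\Omega=\bar\T_1$, so that $|\Omega|=16$. The constants $C$ and those
implicit in $O(\cdot)$ do not depend on $R\in(0,1/2)$. We set
\[
 \omega=\partial_1u_2-\partial_2u_1,\qquad
 E=\int_\Omega|\nabla u|^2\dd x,\qquad
 \chi=\frac{\mathbf 1_{B_R}}{|B_R|},
\]
and we fix $\eta\in C_c^\infty(B_1)$ with $\eta=1$ in $B_{3/4}$. Note that $B_1$
embeds in $\Omega$. We have just seen that $\omega$ is constant in $B_R$ and that
$\curl u(0)=\omega(0)e_3$.

Let $v\in H^1(\Omega)$ be divergence-free and $\lambda\in\R$. Taking
$\varphi=v-\lambda u$ in \eqref{eq:weak} shows that
\begin{equation}\label{eq:test}
 Dv=\lambda A\ \text{ in }B_R
 \qquad\Longrightarrow\qquad
 \int_\Omega\nabla u:\nabla v\dd x=\lambda E.
\end{equation}
We will use this twice: in the next proposition, and in Lemma \ref{le:energy} to
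compute $E$.

Let $G$ be the Green function of the Laplacian on $\Omega$, that is, the mean-zero
solution of $-\Delta G=\delta_0-\frac1{16}$. It is smooth away from the origin and
even in each variable. Define
\begin{equation}\label{eq:kappa}
 H(x)=G(x)-\frac1{4\pi|x|},\qquad \kappa=\partial_2^2H(0)-\partial_1^2H(0).
\end{equation}
In a neighborhood of $\overline{B_1}\subset\R^3$ we have $\Delta H=\frac1{16}$, so
$H$ is smooth there. Neither $H$ nor $\kappa$ depends on $R$.

\begin{prop}\label{pro:rotation}
We have $\bigl|\omega(0)-\frac\kappa2E\bigr|\leq CR^{7/2}E^{1/2}$.
\end{prop}

\begin{proof}
For $\zeta\in H^2(\Omega)$, the field $v=(\partial_2\zeta,-\partial_1\zeta,0)$ is
divergence-free and
\begin{equation}\label{eq:stream}
 \int_\Omega\nabla u:\nabla v\dd x=-\int_\Omega\omega\,\Delta\zeta\dd x.
\end{equation}
This follows by integration by parts for smooth $\zeta$, and then by density.

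To choose $\zeta$, we first cap the singularity of $G$ with a paraboloid:
\[
 \psi=G\quad\text{in }\Omega\setminus B_R,\qquad
 \psi=H+\frac{3R^2-|x|^2}{8\pi R^3}\quad\text{in }B_R.
\]
Values and gradients match on $\partial B_R$. Thus $\psi\in H^2(\Omega)$ and
$-\Delta\psi=\chi-\frac1{16}$. Since $\omega$ has mean zero and is constant
in $B_R$,
\begin{equation}\label{eq:psi}
 -\int_\Omega\omega\,\Delta\psi\dd x=\omega(0).
\end{equation}
As $H$ is even in each variable, its Taylor expansion in $B_1$ reads
\[
 H(x)=H(0)+\frac12\sum_{i=1}^3\partial_i^2H(0)\,x_i^2+\rho(x),\qquad
 |\nabla^j\rho(x)|\leq C|x|^{4-j}\quad(j=0,1,2).
\]
The function $\rho_R(x)=\eta(\frac{x}{2R})\rho(x)$ equals $\rho$ in $B_R$, is
supported in $B_{2R}$, and satisfies $|\Delta\rho_R|\leq CR^2$.

Take $\zeta=\psi-\rho_R$. In $B_R$ it has the form
$a_0+\frac12\sum_{i=1}^3a_ix_i^2$ with $a_2-a_1=\kappa$. Hence
$v=(a_2x_2,-a_1x_1,0)$ and $Dv=\frac\kappa2A$ in $B_R$. Now \eqref{eq:test},
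\eqref{eq:stream} and \eqref{eq:psi} give
\[
 \frac\kappa2E=\omega(0)+\int_\Omega\omega\,\Delta\rho_R\dd x.
\]
By the Cauchy--Schwarz inequality, the last integral is bounded in absolute value
by $CE^{1/2}R^2R^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Lemmas \ref{le:energy} and \ref{le:sign} below state that
$E=\frac{40\pi}3R^3+O(R^{9/2})$ and $\kappa\geq\frac1{16}$. By
Proposition \ref{pro:rotation},
\[
 \omega(0)=\frac{20\pi}3\kappa R^3+O(R^{9/2}).
\]
This is the claim, with $\bar c=16\kappa\cdot\frac{20\pi}3\geq\frac{20\pi}3$.
\end{proof}

\section{Auxiliary results}

We keep the notation of Subsection \ref{sec:second}. The first lemma is a form of
Einstein's viscosity formula.

\begin{lem}\label{le:energy}
We have $E=10|B_R|+O(R^{9/2})$.
\end{lem}

\begin{proof}
For $\gamma\in H^4(\Omega)$, the field
$v=A\nabla\Delta\gamma-\nabla\dv(A\nabla\gamma)$ is divergence-free and
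\begin{equation}\label{eq:biharmonic}
 \int_\Omega\nabla u:\nabla v\dd x=\int_\Omega(A:Du)\,\Delta^2\gamma\dd x.
\end{equation}
Indeed, by density we may assume that $\gamma$ is smooth. Then both sides equal
$-\int_\Omega u\cdot A\nabla\Delta^2\gamma\dd x$, because $\dv u=0$.

We take $\gamma=\eta\beta$, where
\[
 \beta(x)=-\frac1{8\pi}\int_{B_R}|x-y|\,\chi(y)\dd y.
\]
The function $\beta$ is radial and solves $\Delta^2\beta=\chi$ in $\R^3$. In
particular, $\beta\in H^4_{\mathrm{loc}}(\R^3)$. For $\frac34\leq|x|\leq1$ we have
$|x-y|\geq\frac14$ in the integral, so $\beta$ and each of its derivatives are
bounded there uniformly in $R$. Consequently $|\Delta^2\gamma-\chi|\leq C$ in
$\Omega$. As $A:Du=A:A=2$ in $B_R$, the right-hand side of \eqref{eq:biharmonic}
is $2+O(E^{1/2})$.

In $B_R$, the function $\gamma-|x|^4/(120|B_R|)$ is radial and biharmonic. It is
therefore of the form $a+b|x|^2$ and does not contribute to $v$. Using that $A$ is
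symmetric and trace-free, we compute
\[
 A\nabla\Delta|x|^4=40Ax,\qquad
 \nabla\dv(A\nabla|x|^4)=\nabla(8\,x\cdot Ax)=16Ax.
\]
Thus $v=Ax/(5|B_R|)$ in $B_R$, and \eqref{eq:test} turns \eqref{eq:biharmonic} into
\[
 E=10|B_R|+O(R^3E^{1/2}).
\]
Young's inequality now gives $E\leq CR^3$, so the error term is $O(R^{9/2})$.
\end{proof}

\begin{lem}\label{le:sign}
The constant in \eqref{eq:kappa} satisfies $\kappa\geq\frac1{16}$.
\end{lem}

\begin{proof}
The heat kernel of the circle $\R/\ell\Z$ is
\[
 k_\ell(t,s)=\frac1{\sqrt{4\pi t}}\sum_{n\in\Z}e^{-(s+n\ell)^2/(4t)}
 =\frac1\ell\sum_{n\in\Z}e^{-4\pi^2n^2t/\ell^2}\cos\frac{2\pi ns}{\ell}.
\]
From these two expressions we read off
\begin{equation}\label{eq:heat}
 k_4(t,s)+k_4(t,s+2)=k_2(t,s),\qquad 0<k_\ell(t,s)\leq k_\ell(t,0).
\end{equation}
Integrating the heat equation on $\Omega$ in time gives the standard formula
\[
 G(x)=\int_0^\infty\Bigl(k_4(t,x_1)\,k_2(t,x_2)\,k_2(t,x_3)-\frac1{16}\Bigr)\dd t,
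 \qquad x\in\Omega\setminus\{0\},
\]
in which the integrand is bounded as $t\to0$ and decays exponentially as
$t\to\infty$.

By the identity in \eqref{eq:heat}, the sum $G(x)+G(x+2e_1)$ is invariant under
the exchange of $x_1$ and $x_2$. The same then holds for $H(x)+G(x+2e_1)$, which
is smooth near $0$. Applying $\partial_2^2-\partial_1^2$ at $x=0$ and using
$\Delta G(2e_1)=\frac1{16}$, we find
\[
 \kappa=\partial_1^2G(2e_1)-\partial_2^2G(2e_1)
 =\frac1{16}-2\,\partial_2^2G(2e_1)-\partial_3^2G(2e_1).
\]
By the inequalities in \eqref{eq:heat}, we have $G(2,x_2,x_3)\leq G(2,0,0)$ for all
$x_2,x_3$. Hence $\partial_2^2G(2e_1)\leq0$ and $\partial_3^2G(2e_1)\leq0$, and the
lemma follows.
\end{proof}

\end{document}
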